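\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\M{{\mathcal M}}
\def\ord{\mathop{\rm ord}}

\begin{document}

\begin{center}
{\Large Confluences of the elliptic Cremona system\\[2pt] and quadrirational Yang-Baxter maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip8mm

\noindent
{\bf Abstract.}
The Weyl group of any three-armed Coxeter graph acts birationally on arrays of points in a projective space with a fixed frame.
This paper determines what remains of the action when the frame points collide according to an arbitrary partition.
The centralizer of the corresponding parabolic subgroup always has a birational limit, and the limit has elliptic solutions.
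For an infinite Weyl group the limiting action is faithful, and up to permutations of the frame no other element has a limit.
A frame of three points gives the groups associated with the quadrirational maps $F_I$, $F_{II}$ and $F_{IV}$, and a frame of four points gives multi-component extensions of all five maps $F_I,\ldots,F_V$.

\section{Introduction}
Atkinson and Yamada \cite{AY} identified the birational group attached in \cite{Atk} to the quadrirational map $F_I$ \cite{ABS} with the centralizer of a parabolic subgroup of type $A_2$ in Coble's group \cite{Cob}.
That identification is confined to arrays of scalars, it does not cover the groups attached to $F_{II}$ and $F_{IV}$, and it leaves open whether the birational actions are faithful.
This paper removes the three restrictions.

The setting is Mukai's extension \cite{Muk} of Coble's group to any three-armed Coxeter graph.
It acts on arrays of points in $\P^{r-2}$, measured against a frame of $r$ points, and we let the frame points collide according to any partition $\lambda$ of $r$.
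The main result, Theorem \ref{main}, says that the centralizer of the parabolic subgroup $S_\lambda$ has a birational limit.
When the Coxeter group is infinite, the limit is faithful, and the centralizer is all that survives, apart from certain permutations of the frame.

There are four applications.
(i) For $r=3$ the groups of $F_I$, $F_{II}$ and $F_{IV}$ are realisations of one and the same centralizer, and the group of $F_{II}$ has a proper extension.
(ii) For every $r$ and $\lambda$ the basic generator $\sigma$ is the reversal of a continued fraction.
(iii) The maps $F_{III}$ and $F_V$, which do not fit the scalar array \cite[Remark 3.2]{AY}, are included with the other three when $r=4$.
(iv) The embedding of Coble's group and the elliptic solutions found in \cite{AY} extend to every $r$ and $\lambda$.

For rational surfaces, Weyl group actions in the presence of infinitely near points are well studied, see \cite{Har,Sak} and recently \cite{DFS}.
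Our method works in any dimension.
It adapts the linearisation of the Cremona action by points on an elliptic curve \cite{KMNOY,ET,PZ}, replacing the curve by a germ that contains an arbitrary function.
The action is then linear only to first order, but the parameterisation covers an open set of configurations.

Section \ref{group} recalls the group and Section \ref{germ} constructs the parameterisation.
The main theorem is proved in Section \ref{relation}.
The quadrirational maps and the solutions are treated in Sections \ref{quad} and \ref{solutions}.

\section{The group of Coble and Mukai}\label{group}
Fix integers $i,j\ge1$ and $r\ge3$.
A point of $\P(\C^r/\C)\cong\P^{r-2}$ is a non-constant vector $x=(x(1),\ldots,x(r))$, taken up to scaling and the addition of constant vectors.
The coordinate vectors $e_1,\ldots,e_r$ form a projective frame.
Let $\M$ be the space of arrays $(x_{mn})$ of such points, $1\le m\le i$, $1\le n\le j$.
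As in \cite{AY}, $m$ labels the columns and $n$ the rows.

\begin{definition}\label{actions}
The action $\pi_c$, $1\le c<r$, exchanges components $c$ and $c+1$ of every entry.
The action $a_m$, $2\le m\le i$, exchanges columns $m-1$ and $m$, and $b_n$, $2\le n\le j$, exchanges rows $n-1$ and $n$.
Two further actions are given, on representatives whose first component is kept equal to zero, by the componentwise formulae
\begin{equation}\label{cremona}
\begin{array}{rll}
s_a:& x_{1n}\to 1/x_{1n},\quad x_{mn}\to x_{mn}/x_{1n}, & m\ge2,\\
s_b:& x_{m1}\to 1/x_{m1},\quad x_{mn}\to x_{mn}/x_{m1}, & n\ge2.
\end{array}
\end{equation}
\end{definition}

Let $W$ be the Coxeter group whose graph is the union of the three chains
\begin{equation}\label{graph}
\pi_1 - \pi_2-\cdots-\pi_{r-1},\qquad
\pi_1 - s_a - a_2-\cdots-a_i,\qquad
\pi_1 - s_b - b_2-\cdots-b_j .
\end{equation}
Definition \ref{actions} gives a birational action of $W$.
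Indeed, regard a row as the list
\begin{equation}\label{list}
(e_r,\ldots,e_1,x_{1n},\ldots,x_{in})
\end{equation}
modulo projective transformations.
Then $\pi_{r-1},\ldots,\pi_1,s_a,a_2,\ldots,a_i$ are its adjacent transpositions, and the same holds for columns.
Also $s_a,a_m$ commute with $s_b,b_n$, being monomial maps that act on different indices.

This is the action of \cite{Muk} in coordinates; for a related form see \cite{Atk2}.
When $r=3$, the representatives $(0,1,x)$ turn $\pi_2,\pi_1,s_a,s_b$ into Coble's actions $w_0,w_{j+1},w_{j+2},w_j$ in the notation of \cite{AY}.
The group $W$ is infinite exactly when $\frac1{i+1}+\frac1{j+1}+\frac1{r-1}\le1$, and then its graph contains one of $\tilde E_6,\tilde E_7,\tilde E_8$.

The group also acts linearly on variables $t_1,\ldots,t_r$, $u_1,\ldots,u_i$, $v_1,\ldots,v_j$, which will be called {\it nodes}.
The generators $\pi_c,a_m,b_n$ permute the $t$'s, $u$'s and $v$'s respectively, and
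\begin{equation}\label{linear}
\begin{array}{rll}
s_a:& t_1\leftrightarrow u_1,\quad v_n\to v_n+u_1-t_1, & 1\le n\le j,\\
s_b:& t_1\leftrightarrow v_1,\quad u_m\to u_m+v_1-t_1, & 1\le m\le i.
\end{array}
\end{equation}
Group elements are regarded as maps, and $Gw$ means $G\circ w$ for a function $G$.
The linear forms $t_{c+1}-t_c$, $t_1-u_1$, $u_{m-1}-u_m$, $t_1-v_1$, $v_{n-1}-v_n$ are the simple roots of the reflection representation of $W$.
We use the standard properties of this faithful representation and its invariant form \cite{Kac}; root always means real root.
Every root is $\beta_0w$ for some $w\in W$, where $\beta_0=t_2-t_1$.
The roots include the differences of two $t$'s, two $u$'s or two $v$'s, and
\[
t_c-u_m,\qquad t_c-v_n,\qquad u_m+v_n-t_c-t_d\quad(c\ne d).
\]

Let $[u]$ be the Weierstrass sigma function, $\sinh u$, or $u$, and let $\zeta$ be its logarithmic derivative.
The known linearisation takes the following form.

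\begin{prop}[cf. \cite{KMNOY,ET,PZ}]\label{elliptic}
The linear and birational actions are compatible through the substitution $x_{mn}(c)=\zeta(t_c-u_m)-\zeta(t_c-v_n)$.
\end{prop}
\begin{proof}
The addition formula for $\zeta$ gives
\[
x_{mn}(c)-x_{mn}(d)=\frac{[u_m-v_n][t_c-t_d][u_m+v_n-t_c-t_d]}{[t_c-u_m][t_c-v_n][t_d-u_m][t_d-v_n]}.
\]
So a representative with vanishing first component is
\[
\frac{[t_c-t_1][u_m+v_n-t_c-t_1]}{[t_c-u_m][t_c-v_n]}.
\]
For $c\ge2$, (\ref{cremona}) and (\ref{linear}) have the same effect on this expression, up to a sign that is independent of $c$.
The other generators are permutations.
\end{proof}

\section{Points on a curve germ}\label{germ}
Let $R$ be a ring of convergent power series in finitely many parameters.

\begin{definition}\label{datum}
A {\rm datum} $D$ consists of nodes $t_c,u_m,v_n\in R$ that vanish at the origin, and a convergent series $g(U,V,T)$, depending also on the parameters, with constant term $1$.
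It is {\rm regular} if every root, evaluated on the nodes, has non-zero linear part.
It is {\rm free} if the nodes are distinct parameters on which $g$ does not depend.
A regular datum defines an array $x(D)$ by
\begin{equation}\label{X}
x_{mn}(c)=X(u_m,v_n,t_c),\qquad X(U,V,T)=\frac{g(U,V,T)}{(T-U)(T-V)}.
\end{equation}
\end{definition}

Free data are regular, and every datum is obtained from a free one by substitution.
We have
\begin{equation}\label{diff}
X(U,V,T)-X(U,V,S)=\frac{(T-S)\,h(U,V,T,S)}{(T-U)(T-V)(S-U)(S-V)},
\end{equation}
where
\[
h=\frac{g(U,V,T)(S-U)(S-V)-g(U,V,S)(T-U)(T-V)}{T-S}
\]
is holomorphic and equals $U+V-T-S$ up to terms of order two.
Thus, in the difference $x_{mn}(c)-x_{mn}(d)$, each factor of (\ref{diff}) has the same linear part as a root.
In particular the components of each entry are distinct, and all generators are defined at $x(D)$.

\begin{prop}\label{lift}
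For each generator $s$ there is an operation $D\mapsto sD$ on data, commuting with substitution of parameters, under which the linear parts of the nodes change by the linear action of $s$.
If $D$ is regular then so is $sD$, and $x(sD)=s\,x(D)$.
\end{prop}
\begin{proof}
For $\pi_c,a_m,b_n$, permute the nodes.
By symmetry it remains to treat $s_a$.
Divide $g$ by $g(U,V,t_1)$, which only rescales the entries, and write $h(U,V,T)$ for $h(U,V,T,t_1)$.
Then
\begin{equation}\label{hvalues}
h(t_1,V,T)=V-T,\qquad h(U,t_1,T)=U-T.
\end{equation}
Put
\[
Q(U,V,T)=\frac{h(U,V,T)\,(T-u_1)}{h(u_1,V,T)\,(T-U)}.
\]
The numerator of $Q$ minus its denominator vanishes at $U=u_1$, and by (\ref{hvalues}) at $V=t_1$.
Its quadratic part is $(U-u_1)(V-t_1)$, so it equals $(U-u_1)(V-t_1)G_1$ for a series $G_1$ with constant term $1$.
By the implicit function theorem, $h(u_1,V,T)=(\psi(V)-T)G_2$, where $G_2$ has constant term $1$ and $\psi(V)$ has linear part $V+u_1-t_1$.
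Since $\psi$ is invertible, a datum $s_aD$ is defined by
\[
t_1'=u_1,\quad u_1'=t_1,\quad v_n'=\psi(v_n),\quad g'(U,\psi(V),T)=G_1/G_2,
\]
the other nodes being unchanged.
Here and below, primes refer to the transformed datum.
The construction commutes with substitution and agrees with (\ref{linear}) on linear parts, so it preserves regularity.
Moreover
\begin{equation}\label{QX}
Q(u_m',v_n,T)=1-(u_m'-u_1)(v_n-t_1)\,X'(u_m',v_n',T).
\end{equation}

Let $D$ be regular and $c\ge2$.
By (\ref{diff}) and (\ref{hvalues}), up to factors independent of $c$,
\[
\frac{1}{x_{1n}(c)-x_{1n}(1)}\propto Q(t_1,v_n,t_c),\qquad
\frac{x_{mn}(c)-x_{mn}(1)}{x_{1n}(c)-x_{1n}(1)}\propto Q(u_m,v_n,t_c)\quad(m\ge2).
\]
Also $Q(u'_m,v_n,u_1)=0$, the denominator being non-zero by regularity.
Hence $s_ax(D)$ is represented by $Q(u_m',v_n,t_c')$ for all $m,n,c$.
By (\ref{QX}) this array is $x(s_aD)$.
\end{proof}

For $w\in W$, let $wD$ be the result of applying any chosen word for $w$.
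The action on nodes is not linear in general, but it does respect their coincidences.

\begin{prop}\label{wall}
Suppose that $(t_c-t_d)w=\pm(t_p-t_q)$ as roots.
Then, for every datum $D$, the difference $t_c'-t_d'$ of nodes of $wD$ is a unit of $R$ times $t_p-t_q$.
\end{prop}
\begin{proof}
We may assume that $D$ is free.
The hypothesis gives $w\,(p\,q)=(c\,d)\,w$ for the transpositions in $S_r=\langle\pi_1,\ldots,\pi_{r-1}\rangle$.
Let $x'=x_{11}(wD)$, choose an index $l\ne c,d$, and put
\[
f=\frac{x'(l)-x'(c)}{x'(l)-x'(d)}.
\]
Exchanging the parameters $t_p$ and $t_q$ replaces $x(D)$ by $(p\,q)x(D)$, and therefore replaces $f$ by $1/f$.
By (\ref{diff}), $f$ is a quotient of products of series whose linear parts are roots other than $\pm(t_p-t_q)$.
So $f$ can be restricted to the hyperplane $H:t_p=t_q$, and the restriction is $\pm1$.
Replacing each factor by its linear part gives the value $1$ on $H$, so $f|_H=1$.

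Thus $x'(c)=x'(d)$ on $H$, and (\ref{diff}) shows that $t_c'=t_d'$ on $H$.
The quotient $(t_c'-t_d')/(t_p-t_q)$ is then holomorphic, with constant term $\pm1$.
\end{proof}

\section{Relation between the groups}\label{relation}
\subsection{Confluence of the frame}
Divide $\{1,\ldots,r\}$ into consecutive blocks $I_k$ of sizes $\lambda=(\lambda_k)$.
Let $S_\lambda\subset S_r$ be the parabolic subgroup that preserves each block.
Its root system $\Phi_\lambda$ consists of the $t_c-t_d$ with $c\neq d$ in a common block.
The centralizer of $S_\lambda$ in $W$ is
\[
Z_\lambda=\{z\in W:\ \beta z=\pm\beta\ \text{ for all }\beta\in\Phi_\lambda\}.
\]
Every $Z_\lambda$ contains the centralizer $Z=Z_{(r)}$ of $S_r$, and $Z_{(1,\ldots,1)}=W$.

\begin{definition}\label{confluence}
Let $A=\prod_k\C[\theta]/(\theta^{\lambda_k})$, with elements $y=(y_k(\theta))$, $\deg y_k<\lambda_k$, and let $\M_\lambda$ be the space of $i\times j$ arrays of points in $\P(A/\C)$.
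Choose numbers $\rho_1,\ldots,\rho_r$ that are distinct within each block.
For $\epsilon\ne0$, define an isomorphism $E_\epsilon:\M_\lambda\to\M$ on each entry by
\[
x(c)=y_k(\epsilon\rho_c),\qquad c\in I_k.
\]
An element $w\in W$ {\rm survives} if the birational map
\[
\hat w:(y,\epsilon)\mapsto(E_\epsilon^{-1}wE_\epsilon\, y,\ \epsilon)
\]
of $\M_\lambda\times\C$ restricts to a birational transformation $\bar w$ of the divisor $\epsilon=0$.
\end{definition}

As $\epsilon\to0$, the frame points $E_\epsilon^{-1}e_c$ of each block collide.
The surviving elements form a group, on which $w\mapsto\bar w$ is a homomorphism.

\begin{thm}\label{main}
Let $i,j\ge1$, $r\ge3$ and $\lambda$ be arbitrary.
\begin{itemize}
\item[\rm(a)] Every $z\in Z_\lambda$ survives.
The limit $\bar z$ is independent of the numbers $\rho_c$, and commutes with the automorphisms of $A$ that preserve each factor.
\item[\rm(b)] If $W$ is infinite, the surviving elements are exactly the products $z\pi$, where $z\in Z_\lambda$, and $\pi\in S_r$ takes each block onto a block in such a way that $\rho_c\mapsto\rho_{\pi(c)}$ is affine on each block.
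The limit $\bar\pi$ is induced by an automorphism of $A$.
\item[\rm(c)] If $W$ is infinite, the action $z\mapsto\bar z$ of $Z_\lambda$ on $\M_\lambda$ is faithful.
\end{itemize}
\end{thm}

For example, if $W$ is infinite, $\lambda=(r)$ and the $\rho_c$ are generic, then the surviving group is precisely $Z$.
Without confluence, (c) concerns the classical Cremona representation, for which see \cite{DO}; the point here is that faithfulness persists in every limit.

\subsection{Existence of the limit}
Take parameters $(\epsilon,\xi)$, where $\xi$ is a finite list.
Call a regular datum {\it confluent} if
\begin{itemize}
\item[(C1)] each root outside $\Phi_\lambda$ has non-zero linear part after setting $\epsilon=0$;
\item[(C2)] there are $\phi_k\in R[\theta]$ with $t_c=\phi_k(\epsilon\rho_c)$ for $c\in I_k$.
\end{itemize}
The basic example $D_0$ has $g=1$ and $t_c=\bar t_k+\epsilon\rho_c$, with $\xi=(\bar t_k,u_m,v_n)$.
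Here $\xi$ runs over the subspace $L$ on which $\Phi_\lambda$ vanishes, and (C1) holds because the span of $\Phi_\lambda$ contains no other root.
A value of $\xi$ will be called general if it is small and avoids the zeros of finitely many non-zero series.

\begin{proof}[Proof of Theorem \ref{main}(a)]
{\it Step 1: for confluent $D$ and general $\xi$, the map $y(D)=E_\epsilon^{-1}x(D)$ into $\M_\lambda$ is holomorphic at $(0,\xi)$.}

At this point, (C1) shows that the $u_m$ are distinct, the $v_n$ are distinct, and the $\phi_k(0)$ differ from each other and from all $u_m,v_n$.
Regularity gives $\partial_\theta\phi_k(0)\neq0$ when $\lambda_k\ge2$.
So $\phi=(\phi_k)$ generates the algebra $A$.

The $k$-th component of $y_{mn}(D)$ is the polynomial that interpolates $X(u_m,v_n,\phi_k(\theta))$ at the points $\theta=\epsilon\rho_c$.
This function is holomorphic near $\theta=0$, so the polynomial is holomorphic in $(\epsilon,\xi)$, and becomes the Taylor polynomial at $\epsilon=0$:
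\begin{equation}\label{jet}
y_{mn}(D)|_{\epsilon=0}=X(u_m,v_n,\phi)\in A.
\end{equation}
This element is not a scalar.
Indeed, by (\ref{diff}), $x_{mn}(1)-x_{mn}(2)$ has order exactly $1$ in $\epsilon$ if $1,2$ share a block, and order $0$ otherwise.
A scalar in (\ref{jet}) would force a higher order in either case.

\smallskip
{\it Step 2: if $D$ is confluent and $z\in Z_\lambda$, then $zD$ is confluent.}

Condition (C1) holds because $z$ permutes the roots outside $\Phi_\lambda$.
For (C2), first take a free datum from which $D$ is obtained by substitution.
Let $f_k$ be the polynomial of degree less than $\lambda_k$ with $f_k(t_c)=t_c'$ for $c\in I_k$.
By Cramer's rule, its coefficients are determinants divided by the Vandermonde determinant.
By Proposition \ref{wall} the numerators vanish whenever $t_c=t_d$ with $c,d\in I_k$, so the coefficients are holomorphic.
After substitution, the polynomials $f_k\circ\phi_k$ give (C2) for $zD$.

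\smallskip
{\it Step 3: a test for regularity.}

Let $D_\gamma$ be obtained from $D$ by adding $\sum\gamma_{pql}U^pV^qT^l$ to $g$, where $0\le p<i$, $0\le q<j$, $0\le l<r$, and the $\gamma_{pql}$ are new parameters.
It is again confluent.
At $\epsilon=0$ and general $\xi$, the array (\ref{jet}) for $D_\gamma$ is an affine function of $\gamma$ with values in $A^{ij}$.
This function is bijective, since the $u_m$ are distinct, the $v_n$ are distinct, and $\phi$ generates $A$.
Hence
\begin{equation}\label{submersion}
(\epsilon,\xi,\gamma)\mapsto(y(D_\gamma),\epsilon)
\end{equation}
is a submersion at $(0,\xi,0)$.
Denote the image of this point by $P(D)$.
A rational function or map on $\M_\lambda\times\C$ is therefore regular at $P(D)$ as soon as its pull-back by (\ref{submersion}) is holomorphic at $(0,\xi,0)$.

\smallskip
{\it Step 4: conclusion.}

By Proposition \ref{lift}, the pull-back of $\hat z$ is $(y(zD_\gamma),\epsilon)$.
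For general $\xi$ this is holomorphic at $(0,\xi,0)$, because the non-vanishing conditions of Step 1 at that point are those for the confluent datum $zD$.
Thus
\begin{equation}\label{regular}
\hat z\ \text{ is regular at }P(D),\qquad \hat z(P(D))=P(zD).
\end{equation}
In the same way $\hat z^{-1}$ is regular at $P(zD)$.
So $\hat z$ is a local isomorphism at a point of the divisor $\epsilon=0$.
As it preserves $\epsilon$, the element $z$ survives.

By (\ref{jet}) and (\ref{regular}), $\bar z$ maps the array $X(u_m,v_n,\phi)$ to $X'(u_m',v_n',f\circ\phi)$, where $f=(f_k)$ and everything is taken at $\epsilon=0$.
Apply this to $(D_0)_\gamma$, modified so that $\phi_k=\bar t_k+\psi_k(\theta)$, where $\theta\mapsto\psi_k(\theta)$ is any automorphism of the $k$-th factor of $A$.
At $\epsilon=0$ the datum involves neither $\rho$ nor $\psi$, and so the same is true of $X',u',v'$ and $f$.
The arrays $X(u_m,v_n,\phi)$ fill an open set, hence $\bar z$ is independent of $\rho$.
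Changing $\psi$ applies the same automorphism to the array and to its image, which proves the commutation.
\end{proof}

\subsection{Maximality and faithfulness}
Assume now that $W$ is infinite.
For a rational function $G$ on $\M$, let $\ord G$ be the order of $GE_\epsilon$ along $\epsilon=0$.
For a root $\beta$, let $\langle\beta\rangle$ be the first non-zero coefficient, in powers of $\epsilon$, of its value on $D_0$.
It is a constant if $\beta\in\Phi_\lambda$, and is $\beta|_L$ otherwise.

We use the cross-ratio function
\[
F=\frac{x_{11}(2)-x_{11}(1)}{x_{11}(3)-x_{11}(1)}.
\]
When $g=1$ it is a ratio of roots, as in the theory of cubic surfaces \cite{Nar}:
\begin{equation}\label{F}
F=\frac{(t_2-t_1)(u_1+v_1-t_1-t_2)(t_3-u_1)(t_3-v_1)}{(t_3-t_1)(u_1+v_1-t_1-t_3)(t_2-u_1)(t_2-v_1)}
=:\frac{\beta_0\beta_1\beta_2\beta_3}{\beta_4\beta_5\beta_6\beta_7}.
\end{equation}

\begin{prop}\label{test}
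Suppose that $\beta_1w,\ldots,\beta_7w\notin\Phi_\lambda$.
Then $o=\ord(Fw)$ is $1$ if $\beta_0w\in\Phi_\lambda$, and $0$ otherwise.
The function $\epsilon^{-o}FwE_\epsilon$ is regular at $P(D_0)$, and its value there is obtained from (\ref{F}) by replacing each $\beta_l$ with $\langle\beta_lw\rangle$.
\end{prop}
\begin{proof}
Pull back by (\ref{submersion}) with $D=D_0$, and apply (\ref{diff}) to $wD_\gamma$.
The result has the shape (\ref{F}), with eight holomorphic factors whose linear parts are those of $\beta_0w,\ldots,\beta_7w$.
A factor whose root lies outside $\Phi_\lambda$ is non-zero at $(0,\xi,0)$.
The first factor is $t_2'-t_1'$, and if $\beta_0w\in\Phi_\lambda$ it is a unit times $\epsilon$, by Proposition \ref{wall}.
Step 3 now gives the order and the regularity.
The value can be computed at $\gamma=0$, where Proposition \ref{elliptic} applies with $[u]=u$.
\end{proof}

Choose an affine subgraph of (\ref{graph}), with null root $\delta$.
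It contains the $D_4$ graph on $\pi_1,\pi_2,s_a,s_b$, whose root system contains $\beta_0,\ldots,\beta_7$.
Choose $\mu$ in this $D_4$ lattice that is orthogonal to $\beta_0$ and to none of $\beta_1,\ldots,\beta_7$.
The corresponding translation $\tau\in W$ \cite[\S6.5]{Kac} satisfies
\begin{equation}\label{translation}
\beta_l\tau^N=\beta_l+N(\beta_l,\mu)\,\delta.
\end{equation}
Since $\Phi_\lambda$ is finite, for any fixed $w$ Proposition \ref{test} applies to $\tau^Nw$ for all large $N$.
Note that $\beta_0\tau^Nw=\beta_0w$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $w_*$ survives, then $\ord(Gw_*)=\ord G$ for all $G$.
Taking $G=F\tau^Nw$ with $N$ large shows that $\beta_0w\in\Phi_\lambda$ if and only if $\beta_0ww_*\in\Phi_\lambda$.
So $w_*$ induces an automorphism of $\Phi_\lambda$.
The components of $\Phi_\lambda$ have type $A$, so up to a sign on each component this automorphism is induced by some $\pi\in S_r$ taking blocks to blocks.
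Then $w_*=z\pi$ with $z\in Z_\lambda$, and $\pi$ survives by part (a).

For distinct $c,d,l$ in one block, the function $(x_{11}(c)-x_{11}(d))/(x_{11}(c)-x_{11}(l))$ has the constant limit $(\rho_c-\rho_d)/(\rho_c-\rho_l)$.
A surviving $\pi$ must preserve these constants, so $\rho_{\pi(c)}=p_k\rho_c+q_k$ on $I_k$, with $p_k\ne0$.
Conversely, under this condition the conjugate by $E_\epsilon$ of $x(c)\to x(\pi(c))$ permutes the polynomials $y_k$ and substitutes $p_k\theta+\epsilon q_k$ for $\theta$.
Its limit is an automorphism of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose that $\bar z=1$.
For any $w$ and large $N$, the values given by Proposition \ref{test} for $\tau^Nw$ and $\tau^Nwz$ then agree as rational functions on $L$.
The isotropic forms $\delta w$ and $\delta wz$ do not vanish on $L$, since the real span of $\Phi_\lambda$ is positive definite.
Multiply the two values by $N$ and let $N\to\infty$.
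By (\ref{translation}) we obtain
\[
K(w):=\frac{\langle\beta_0wz\rangle}{\langle\beta_0w\rangle}=\frac{\delta wz}{\delta w}\bigg|_L .
\]
Each generator $s$ in the affine subgraph fixes $\delta$.
Each of the others is not adjacent to $\pi_1$, and so fixes $\beta_0$.
In both cases $K(sw)=K(w)$.
Hence $\langle\beta z\rangle=K\langle\beta\rangle$ for all roots $\beta$, with a single rational function $K$.

Applying this to $t_1-u_1$ and $t_1-v_1$, which are not proportional on $L$, shows that $K$ is a constant.
So $z$ acts as $K$ on the root space modulo the span of $\Phi_\lambda$.
It also acts as $K$ on this span, because $\beta z=\pm\beta$ for $\beta\in\Phi_\lambda$.
The root space is the direct sum of the span and its orthogonal complement, both preserved by $z$, so $z$ is the scalar $K=\pm1$.
An infinite Coxeter group does not contain $-1$, and therefore $z=1$.
\end{proof}

\subsection{The Coble-Mukai group as a subgroup}
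The connection in the opposite direction, \cite[Proposition 4.1]{AY}, also holds in general.
Let $i>r$, and let $W'\subset W$ be the group for the indices $(i-r,j,r)$, obtained by omitting the $a_m$ with $m>i-r$.
Let $\omega\in W$ be the permutation of (\ref{list}) that moves the first $r$ points to the end.

\begin{prop}\label{sub}
For $y\in\M_\lambda$, apply to each row the projective map that sends $y_{1n},\ldots,y_{rn}$ to $e_r,\ldots,e_1$, and let $\mathcal N(y)$ be the array of images of the other entries.
Then $\omega^{-1}W'\omega\subset Z$, and for every $\lambda$ the limit of $\omega^{-1}w\omega$, $w\in W'$, induces on $\mathcal N(y)$ the action of $w$ given in Definition \ref{actions}.
\end{prop}
\begin{proof}
The group $\omega S_r\omega^{-1}$ is generated by $a_{i-r+2},\ldots,a_i$, which commute with $W'$.
This proves the inclusion.
On $\M$, the array $\mathcal N(x)$ consists of the first $i-r$ columns of $\omega x$, so $\mathcal N\omega^{-1}w\omega=w\mathcal N$.
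The map $E_\epsilon$ applies the same projective transformation to all entries, so $\mathcal NE_\epsilon=\mathcal N$, and the identity passes to the limit.
\end{proof}

\section{Quadrirational maps}\label{quad}
\subsection{Reversal of a continued fraction}
The row and column permutations belong to $Z$ and are their own limits.
A further element is
\[
\sigma=\iota_r\cdots\iota_1,\qquad \iota_1=s_as_b,\qquad \iota_c=(1\,c)\,\iota_1\,(1\,c).
\]
The parabolic subgroup $\langle S_r,s_a,s_b\rangle$ has type $D_{r+1}$, with standard coordinates $t_c-\frac12(u_1+v_1)$ and $\frac12(u_1-v_1)$.
By (\ref{linear}), $\iota_c$ changes the signs of the $c$-th and the last of these.
Hence $\sigma$ is an involution in $Z$.
Its limits are expressed by a matrix version of Thiele's interpolating fraction \cite{Thi}; for non-commutative continued fractions in other integrable systems see \cite{Dol}.

\begin{prop}\label{thiele}
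Let $p\in A$ represent $y_{11}$, and let $p_c$ be its constant term in the factor whose block contains $c$.
For $m,n\ge2$ and generic entries, there is a unique expansion
\begin{equation}\label{forward}
Y:=\begin{pmatrix}y_{m1}&y_{mn}\\0&y_{1n}\end{pmatrix}
=\eta_1+\cfrac{p-p_1}{\eta_2+\cfrac{p-p_2}{\eta_3+\cdots+\cfrac{p-p_{r-1}}{\eta_r}}}
\end{equation}
with upper triangular matrices $\eta_c$ over $\C$.
The map $\bar\sigma$ fixes $y_{11}$ and replaces the entries of $Y$ by those of
\begin{equation}\label{backward}
\cfrac{p-p_r}{\eta_r+\cfrac{p-p_{r-1}}{\eta_{r-1}+\cdots+\cfrac{p-p_2}{\eta_2}}}\ .
\end{equation}
If $i=1$ or $j=1$, only the relevant diagonal entry is kept.
\end{prop}
\begin{proof}
First let $A=\C^r$, so that $p_c=p(c)$.
By (\ref{cremona}), $\iota_c$ fixes $p$ and acts by
\[
Y(c)\to0,\qquad Y(d)\to(p_d-p_c)\bigl(Y(d)-Y(c)\bigr)^{-1}\quad(d\ne c),
\]
the overall sign of the off-diagonal entry being immaterial.
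Let $Y_c$ be the result of applying $\iota_1,\ldots,\iota_c$ in turn, and put $\eta_c=Y_{c-1}(c)$.
For $d\ne c$ the recursion can be written in two ways,
\[
Y_{c-1}(d)=\eta_c+\frac{p_d-p_c}{Y_c(d)},\qquad
-Y_c(d)=\frac{p_d-p_c}{\eta_c-Y_{c-1}(d)}.
\]
The first, for $c<d$, shows that $Y(d)$ is the value of (\ref{forward}) at $p=p_d$, where the fraction terminates.
The second, for $c>d$ and starting from $Y_d(d)=0$, shows that $-Y_r(d)$ is the value of (\ref{backward}) at $p=p_d$.

In general, $E_\epsilon$ identifies $\C^r$ with the algebra $A_\epsilon=\prod_k\C[\theta]/\prod_{c\in I_k}(\theta-\epsilon\rho_c)$, whose multiplication tends to that of $A=A_0$.
For all small $\epsilon$ a generic $p$ generates $A_\epsilon$, with the relation $\prod_c(p-p_c)=0$, where the $p_c$ depend continuously on $\epsilon$.
The $\eta_c$ are found as follows.
Write $Y$ as a polynomial in $p$, let $\eta_1$ be its value at $p_1$, replace $Y$ by the inverse of $(Y-\eta_1)/(p-p_1)$ modulo $\prod_{c>1}(p-p_c)$, and repeat.
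Each step is birational whether or not the $p_c$ are distinct, and the same is true with their order reversed.
So at $\epsilon=0$ a generic $Y$ gives generic $\eta_c$, both fractions are defined, and the formula follows by continuity.
\end{proof}

For larger $r$ we do not claim that $\sigma$ and the permutations generate $Z$.
Theorem \ref{main} needs no generators, but those of the normalizer of $S_\lambda$, in which $Z_\lambda$ has finite index, can be found by the method of \cite{BH}.

\subsection{Three frame points}
For $r=3$ and $\lambda=(1,1,1)$, $(1,2)$, $(3)$, introduce a scalar coordinate $y$ on $\P(A/\C)$ by the respective representatives
\begin{equation}\label{coords}
(0,1,y),\qquad(0,\,1-y\theta),\qquad\theta-y\theta^2.
\end{equation}

\begin{prop}\label{three}
In these coordinates, $\bar\sigma$ is the action $\sigma$ of \cite[Definition 3.1]{AY} for $F_I$, $F_{II}$ and $F_{IV}$ respectively.
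\end{prop}
\begin{proof}
The action in \cite{AY} fixes the first row and column, and replaces $y_{mn}$ by the solution $q$ of
\begin{equation}\label{q}
\frac{(y_{m1}-y_{11})(y_{m1}-y_{mn})(y_{m1}-q)}{B(y_{m1})}=
\frac{(y_{1n}-y_{11})(y_{1n}-y_{mn})(y_{1n}-q)}{B(y_{1n})},
\end{equation}
where $B(y)=y(1-y)$, $y$ or $1$.
The equation is M\"obius covariant when $B$ is read as a binary cubic, and it determines $q$ for every $B\ne0$.
Our $\sigma$ is the longest element of the $D_4$ subgroup.
That element is the word in \cite[Proposition 4.2]{AY}, which is shown there to act by (\ref{q}) with $B$ vanishing on the frame.
So $E_\epsilon^{-1}\sigma E_\epsilon$ is given by (\ref{q}) with $B$ vanishing at the points $E_\epsilon^{-1}e_c$.
In the coordinates (\ref{coords}), these points tend to $0,\infty,\infty$ for $\lambda=(1,2)$, and to $\infty,\infty,\infty$ for $\lambda=(3)$.
\end{proof}

\begin{remark}
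For $r=3$ and $i,j\ge2$, the group $Z$ is generated by $\sigma$ and the permutations \cite[Remark 4.3]{AY}, and $W$ is infinite when $(i-1)(j-1)\ge4$.
In this range, Theorem \ref{main} shows that the birational groups of $F_I$, $F_{II}$ and $F_{IV}$ are all isomorphic to $Z$.
For generic $\rho$, the group of $F_{IV}$ is the whole surviving part of Coble's group.
The group of $F_{II}$ extends to a faithful action of the larger group $Z_{(1,2)}$, the centralizer of a single reflection.
This contains, for instance, $\bar s_a:y_{1n}\to-y_{1n}$, $y_{mn}\to y_{mn}-y_{1n}$ ($m\ge2$).
\end{remark}

\subsection{Four frame points}
Let $r=4$.
The rows are points of $(\P^2)^i$, and by Proposition \ref{thiele} the action of $\bar\sigma$ on them has the form
$(\mathbf x,\mathbf y,\mathbf z,\ldots)\mapsto(\mathbf x^*,\mathbf x\cdot\mathbf y,\mathbf x\cdot\mathbf z,\ldots)$, where $*$ is an involution.

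\begin{prop}\label{four}
For every $i$ and $\lambda$, the map $(\mathbf x,\mathbf y)\mapsto(\mathbf y\cdot\mathbf x,\mathbf x\cdot\mathbf y)$ is quadrirational, and it is consistent on the cube:
\[
(\mathbf x\cdot\mathbf y)\cdot(\mathbf x\cdot\mathbf z)=(\mathbf y\cdot\mathbf x)\cdot(\mathbf y\cdot\mathbf z).
\]
For $i=1$ and $\lambda=(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$, $(4)$, it is respectively $F_I,\ldots,F_V$, with the parameters included among the variables.
\end{prop}
\begin{proof}
On the roots of $S_4$, $\sigma$ acts as $-1$ and $b_2$ as $1$.
Modulo these roots put $t_c=t$, $\alpha=u_1+v_1-2t$ and $\beta=v_2-v_1$.
Then $\sigma$ adds $\alpha$ to $t$, fixes $u_1,v_1$, and adds $2\alpha$ to the other nodes.
So it is a reflection, with $\alpha\sigma=-\alpha$ and $\beta\sigma=\beta+2\alpha$, while $\alpha b_2=\alpha+\beta$ and $\beta b_2=-\beta$.
It follows that $(\sigma b_2)^2=(b_2\sigma)^2$ in $W$.

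On the third row, the limit of this relation is the stated consistency.
On the first two rows it shows that $(\bar\sigma b_2)^2$ sends $(\mathbf x,\mathbf y)$ to $((\mathbf y\cdot\mathbf x)^*,(\mathbf x\cdot\mathbf y)^*)$, so the map is birational.
So is $(\mathbf x,\mathbf y)\mapsto(\mathbf x,\mathbf x\cdot\mathbf y)$, because $\bar\sigma$ is, and this gives quadrirationality.

Now let $i=1$.
Denote the scalar fractions (\ref{forward}), with $\eta_1=0$, and (\ref{backward}) by $y$ and $y'$.
With $\Delta=\eta_2\eta_3\eta_4+\eta_2(p-p_3)+\eta_4(p-p_2)$, and using $\prod_c(p-p_c)=0$, we have
\begin{gather*}
\Delta y=(p-p_1)(\eta_3\eta_4+p-p_3),\qquad
\Delta y'=(p-p_4)(\eta_2\eta_3+p-p_2),\\
\Delta yy'=\eta_3(p-p_1)(p-p_4).
\end{gather*}
Hence $1,p,y,y',yy'$ lie in a space of dimension three, and the points $p,y,y'$ are collinear.
The elements $1,y,y'$ are generically independent, since $\Delta y-\Delta y'$ is not proportional to $\Delta$ when $\eta_2\ne\eta_4$ and $\eta_3$ is large.
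So $(y-\nu)(y'-\nu')$ is a scalar for some $\nu,\nu'\in\C$.
It is non-zero, because $y$ and $y'$ generate $A$, so that multiplication by either factor has rank at least three.

Thus $y'$ lies on the curve $C_y$ traced by $(y-\nu)^{-1}$ as $\nu$ varies.
If $\chi$ is the characteristic polynomial of $y$, this curve is parameterised by the polynomial quotient $(\chi(y)-\chi(\nu))/(y-\nu)$ modulo scalars, so it is a smooth conic through $y$.
In $A_\epsilon$, $\epsilon\neq0$, the same conic passes through the four frame points, at the roots of $\chi$.
The limit of the frame, a scheme of length four that does not depend on $y$, is therefore the divisor $\chi(\nu)=0$ on each $C_y$.
So the $C_y$ belong to a pencil whose base points have multiplicities $\lambda$, and $y'$ is the second intersection of $C_y$ with the line through $p$ and $y$.
By \cite[Section 2]{ABS}, this construction gives $F_I,\ldots,F_V$ for the five types of pencil in the order listed.
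\end{proof}

\section{Solutions}\label{solutions}
The elliptic solutions in general fill only a small subvariety, which could lie in the indeterminacy locus of a limiting map.
Statement (\ref{regular}) excludes this.
For $z\in Z_\lambda$, let $\kappa_k=\pm1$ be the sign by which $z$ acts on the roots of the block $I_k$; for a block of size one the choice is immaterial.

\begin{prop}\label{solution}
For a generic point $(\bar t_k,u_m,v_n)$ of $L$, the map $\bar z$ is defined at the array
\begin{equation}\label{sol}
y_{mn}=\Bigl(\zeta(\bar t_k+\theta-u_m)-\zeta(\bar t_k+\theta-v_n)\ \bmod\theta^{\lambda_k}\Bigr)_k .
\end{equation}
Its effect is to apply the linear action of $z$ to the nodes, and to replace $\theta$ by $\kappa_k\theta$ in the $k$-th factor.
\end{prop}
\begin{proof}
Take the nodes of $D_0$, together with
\[
g=(T-U)(T-V)\,\frac{\zeta(T-U)-\zeta(T-V)}{U-V}.
\]
This is holomorphic with constant term $1$, because $\zeta(u)-1/u$ is holomorphic at the origin.
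So it defines a confluent datum $D$, and $P(D)$ is the array (\ref{sol}).
For $\epsilon\ne0$, Proposition \ref{elliptic} shows that $z\,x(D)$ is the elliptic array with linearly transformed nodes.
These have the form $t_c'=\bar t_k'+\epsilon q_k+\kappa_k\epsilon\rho_c$ for $c\in I_k$, with constants $q_k$.
Now let $\epsilon\to0$ and use (\ref{regular}).
The restriction to small nodes is removed by analytic continuation.
\end{proof}

The array (\ref{sol}) is unchanged by a common translation of the nodes, and by a simultaneous change of sign of the nodes and $\theta$.
An element of $Z$ multiplies all differences $t_c-t_d$ by the same sign, so these two symmetries can be used to keep $\theta$ and every $\bar t_k$ fixed.
The $\bar t_k$ are then constants of the solution.
With $l=\sum_k\lambda_k\bar t_k$, the action of $\sigma$ becomes
\[
\begin{array}{ll}
u_m\to l-u_m-(\lceil r/2\rceil-1)\,v_1-(\lfloor r/2\rfloor-1)\,u_1, & m\ge2,\\
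v_n\to l-v_n-(\lceil r/2\rceil-1)\,u_1-(\lfloor r/2\rfloor-1)\,v_1, & n\ge2,
\end{array}
\]
where $u_1$ and $v_1$ are fixed for odd $r$ and exchanged for even $r$.

\begin{remark}
Take $r=3$, $(t_1,t_2,t_3)=(0,l_2,l_1)$, $u_m=k_m$ and $v_n=h_n$.
In the coordinates (\ref{coords}), the single formula (\ref{sol}) gives the three substitutions of \cite[Proposition 5.2]{AY}.
The signs $\kappa_k$ also explain an observation made in \cite[Section 5.3]{AY}, that the linear action inherited from Coble's group is compatible with $F_I$ only.
For $F_{II}$ and $F_{IV}$ it has to be accompanied by $\theta\to-\theta$.
\end{remark}

\end{document}
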